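\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\cc{\mathfrak{c}}
\newcommand\Cond{\operatorname{Cond}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Non-abelian Moore--Schmidt]{A Moore--Schmidt theorem for arbitrary locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a cocycle of any discrete group, with values in any locally compact group $G$, is a coboundary as soon as its image under each irreducible unitary representation of $G$ is one, provided that $G$ is compact or that the measure space is $\sigma$-finite of Maharam type less than the continuum. The bound on the type is optimal for every non-compact abelian $G$. We also disprove the concrete Moore--Schmidt conjecture of Jamneshan and Tao, and determine the pairs of groups for which it holds for all free actions on complete spaces. For the pair $(\R,\T^\R)$ this assertion is equivalent to the continuum hypothesis.
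\end{abstract}

\maketitle

\section{Introduction}

\subsection{The abelian Moore--Schmidt theorems}

Let $X=(X,\Sigma_X,\mu)$ be a measure space of positive measure, and let $X_\mu$ be its measure algebra, the quotient of $\Sigma_X$ by the null sets. We use the language of Jamneshan and Tao \cite{jt}. An \emph{abstract measurable map} from $X_\mu$ to a measurable space $(Y,\Sigma_Y)$ is a Boolean homomorphism $\Sigma_Y\to X_\mu$ preserving countable joins, regarded as the pullback of a map going the other way. Each measurable point map $f\colon X\to Y$ induces such a map $[f]$. An \emph{abstract action} of a discrete group $\Gamma$ is a homomorphism $\gamma\mapsto T^\gamma$ into the automorphisms of $X_\mu$, which are likewise composed as pullbacks. It need not preserve $\mu$.

\begin{definition}[Conditional elements of a group]\label{cond-def}
Let $G$ be a Hausdorff topological group.
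\begin{itemize}
\item[(i)] If $G$ is compact, we give it the Baire $\sigma$-algebra, and $\Cond(G)$ is the group of abstract measurable maps from $X_\mu$ to $G$, as in \cite[\S 3]{jt}.
\item[(ii)] If $\mu$ is $\sigma$-finite, then $\Cond(G)$ is the group of continuous maps into $G$ from dense open subsets of the Stone space of $X_\mu$. Two maps are identified if they agree on a dense open set.
\end{itemize}
\end{definition}

The two definitions agree when both apply, and for Polish $G$ the second gives the usual group of measurable maps $X\to G$ modulo null sets; see Section \ref{return-sec}. An \emph{abstract $G$-valued cocycle} is a family $\rho=(\rho_\gamma)_{\gamma\in\Gamma}$ in $\Cond(G)$ with
\begin{equation}\label{cocycle}
\rho_{\gamma\gamma'}=(\rho_\gamma\circ T^{\gamma'})\rho_{\gamma'}\qquad(\gamma,\gamma'\in\Gamma).
\end{equation}
It is an \emph{abstract coboundary} if there is a \emph{transfer function} $F\in\Cond(G)$ with
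\begin{equation}\label{cobound}
\rho_\gamma=(F\circ T^\gamma)F^{-1}\qquad(\gamma\in\Gamma).
\end{equation}
For abelian $G$, this can be tested one character at a time in two situations.

\begin{theorem}[Abelian Moore--Schmidt theorems]\label{old}
Let $\Gamma$ act abstractly on $X_\mu$, and let $G$ be a locally compact abelian group. Assume one of the following:
\begin{itemize}
\item[(a)] $\Gamma$ is countable, $X$ is a standard probability space, and $G$ is second countable.
\item[(b)] $G$ is compact.
\end{itemize}
Then a $G$-valued cocycle $\rho$ is a coboundary if and only if $\chi\circ\rho$ is a coboundary for every character $\chi$ of $G$.
\end{theorem}

Case (a) is due to Moore and Schmidt \cite[Theorem 4.3]{ms}, who also allow second countable locally compact acting groups. Their argument uses measurable selection. An analogue for $2$-cocycles appears in \cite[\S 6]{isw}. Case (b) is the uncountable Moore--Schmidt theorem of Jamneshan and Tao \cite[Theorem 1.6]{jt}. They use divisibility of the circle $\T$ to make the transfer function of $\chi\circ\rho$ additive in $\chi$, and then apply a conditional form of Pontryagin duality. Both steps need commutativity. The second also needs the dual group to be discrete, since the additive choice has no regularity in $\chi$.

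\subsection{The non-abelian Moore--Schmidt theorem}

Our main result removes commutativity from both cases, and removes from (a) all countability assumptions on the two groups. Recall that a probability algebra has \emph{Maharam type} less than $\cc=2^{\aleph_0}$ exactly when its $L^1$ space has a dense subset of cardinality less than $\cc$. For a $\sigma$-finite measure one passes to an equivalent probability measure.

\begin{theorem}[Non-abelian Moore--Schmidt theorem]\label{main}
Let $\Gamma$ be any discrete group acting abstractly on $X_\mu$, and let $G$ be any locally compact group. Assume one of the following:
\begin{itemize}
\item[(i)] $G$ is compact.
\item[(ii)] $\mu$ is $\sigma$-finite, and $X_\mu$ has Maharam type less than $\cc$.
\end{itemize}
Then an abstract $G$-valued cocycle $\rho$ is an abstract coboundary if and only if, for every irreducible unitary representation $\pi\colon G\to U(H_\pi)$, the $U(H_\pi)$-valued cocycle $\pi\circ\rho$ is an abstract coboundary.
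\end{theorem}

One would like to dispense with (i) and (ii) altogether. This is impossible, and $\cc$ is the exact threshold.

\begin{proposition}[Optimality]\label{sharp}
Let $G$ be a locally compact group with non-compact centre. Then the conclusion of Theorem \ref{main} fails for some ergodic measure-preserving action of a countable abelian group on a probability space of Maharam type $\cc$.
\end{proposition}

Thus a locally compact abelian group satisfies the Moore--Schmidt theorem over all probability spaces if and only if it is compact. For every other such group, the least Maharam type of a counterexample is $\cc$. No assumption on the size of the continuum is involved.

Case (i) follows from a Baire cross-section lemma (Section \ref{retract-sec}). For ergodic probability-preserving actions this case is close to the theory of the Mackey range \cite{zimmer,ellis,jt-mz}, but here the measure is arbitrary, so that $X_\mu$ can be any $\sigma$-complete Boolean algebra \cite[Remark 1.7]{jt}.

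In case (ii) the main point is to show that $\rho$ stays in a compact set along the returns to a suitable set of positive measure. We attach to $\rho$ a lower semicontinuous seminorm on the span of the positive definite functions of $G$. The hypotheses prevent $\cc$ pure states from being uniformly separated in this seminorm. A convexity argument (Section \ref{convex-sec}) then produces a pure state which is close, in the seminorm, to a compactly supported function, and this gives the required compact set.

\subsection{The concrete Moore--Schmidt theorem}

Suppose now that $\Gamma$ acts \emph{concretely}, that is, by bimeasurable measure-preserving bijections of $X$, and let $K$ be a compact group. \emph{Concrete} cocycles and coboundaries are defined using Baire measurable point maps $X\to K$, with each instance of \eqref{cocycle} or \eqref{cobound} required to hold outside a null set. We say that the action has the \emph{concrete Moore--Schmidt property for $K$} if a concrete cocycle $\rho$ is a concrete coboundary whenever $\pi\circ\rho$ is one for every irreducible $\pi$.

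Jamneshan and Tao conjectured that every action has this property for every compact abelian $K$ \cite[Conjecture 6.1]{jt}, and raised the possibility that the answer depends on set theory. As stated, the conjecture fails for elementary reasons. Already for $\Gamma=\Z$ there are counterexamples if the action is not free, or if the measure is not complete (Appendix \ref{examples}). Once these two obstructions are excluded, the answer depends only on the cardinality of $\Gamma$ and the weight $w(K)$ of $K$. Call an action \emph{essentially free} if for each $\gamma\ne1$ one has $T^\gamma x\neq x$ almost everywhere, and \emph{free} if this holds everywhere.

\begin{theorem}[Concrete Moore--Schmidt theorem]\label{concrete}
For a discrete group $\Gamma$ and a compact group $K$, the following are equivalent:
\begin{itemize}
\item[(i)] Every essentially free action of $\Gamma$ on a complete measure space has the concrete Moore--Schmidt property for $K$.
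\item[(ii)] Every free ergodic action of $\Gamma$ on a complete probability space has the concrete Moore--Schmidt property for $K$.
\item[(iii)] $\Gamma$ is countable, or $K$ is metrizable, or $|\Gamma|=w(K)=\aleph_1$.
\end{itemize}
\end{theorem}

We prove this in Section \ref{concrete-sec}. Since $w(\T^\R)=\cc$, it has the following consequence.

\begin{corollary}[Independence]
For $\Gamma=\R$, viewed as a discrete group, and $K=\T^\R$, each of the assertions \textup{(i)} and \textup{(ii)} is equivalent to the continuum hypothesis.
\end{corollary}

\subsection{Notation}

We work in ZFC. Countable sets may be finite, topological groups are Hausdorff, and representations are unitary and continuous. The group $U(H)$ carries the strong operator topology, and inner products are linear in the first variable. We write $T^{-\gamma}$ for the inverse of $T^\gamma$, and $\Gamma B$ for $\bigcup_\gamma T^\gamma B$.

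If a family of finite-dimensional representations separates the points of a compact group $K$, then it generates the Baire $\sigma$-algebra of $K$ \cite[Lemmas 2.1, 2.3]{jt}. An infinite compact group $K$ has exactly $w(K)$ classes of irreducible representations \cite[Theorem 28.2]{hr}.

\section{A Baire measurable retraction}\label{retract-sec}

The following lemma replaces both divisibility and Pontryagin duality. It amounts to the existence of a Baire cross-section, and results of this kind are known; see Graf and M\"agerl \cite{gm}, Kupka \cite{kupka} and Kehlet \cite{kehlet}. We prove the version that we need.

\begin{lemma}[Equivariant retraction]\label{retract}
Let $K$ be a closed subgroup of a product $L$ of finite-dimensional unitary groups. There is a map $r\colon L\to K$, measurable for the Baire $\sigma$-algebras, such that $r(kl)=k\,r(l)$ for all $k\in K$ and $l\in L$.
\end{lemma}

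\begin{proof}
Write $L=\prod_{\alpha<\lambda}L_\alpha$ for an ordinal $\lambda$, with coordinate maps $q_\alpha$. Embed each $L_\alpha$ in a Euclidean space and order it lexicographically, so that every non-empty compact subset has a least element. For $l\in L$ define recursively
$$C_\alpha(l)\coloneqq\{m\in Kl: m_\beta=s_\beta(l)\text{ for all }\beta<\alpha\},\qquad s_\alpha(l)\coloneqq\min q_\alpha(C_\alpha(l)).$$
The sets $C_\alpha(l)$, $\alpha\le\lambda$, are compact and decreasing. They are non-empty, by construction at successors and by compactness at limits. So $s(l)\coloneqq(s_\alpha(l))_{\alpha<\lambda}$ lies in $Kl$ and depends only on this coset. The map $r(l)\coloneqq l\,s(l)^{-1}$ therefore takes values in $K$ and is equivariant. It remains to show, by induction on $\alpha$, that $s_\alpha$ is measurable.

For a set $I$ of indices, let $K(I)$ consist of the $k\in K$ with $k_\beta=1$ for all $\beta\in I$. As $I$ ranges over the finite subsets of $[0,\alpha)$, the groups $q_\alpha(K(I))$ form a downward directed family. By compactness its intersection is $q_\alpha(K([0,\alpha)))$. Closed subgroups of a compact Lie group satisfy the descending chain condition, so the intersection is attained at some finite $I$.

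For any $l$ and any $m\in C_\alpha(l)$, the two sets
$$C_\alpha(l)=K([0,\alpha))m,\qquad \{m'\in Kl:m'_\beta=s_\beta(l)\text{ for all }\beta\in I\}=K(I)m$$
thus have the same image under $q_\alpha$. Hence, if $q_J$ is the projection to the coordinates in $J=I\cup\{\alpha\}$, then $s_\alpha(l)$ is the least $t\in L_\alpha$ with
$$\big((s_\beta(l))_{\beta\in I},t\big)\in q_J(K)\,q_J(l).$$
If $E\subset\R^n\times\R^d$ is compact, the lexicographic minimum of a non-empty section $E_z$ is a Borel function of $z$. Indeed its first coordinate is lower semicontinuous, and one can adjoin this coordinate to $z$ and induct on $d$. So $s_\alpha(l)$ is a Borel function of $q_J(l)$ and finitely many earlier $s_\beta(l)$, which closes the induction.
\end{proof}

\section{Return sets}\label{return-sec}

Throughout this section $\mu$ is a probability measure, of any Maharam type. We replace $X$ by the Stone space $Z$ of $X_\mu$, and recall its standard properties \cite{fremlin,jt-found}. It is compact and extremally disconnected, and its clopen sets form the algebra $X_\mu$. The measure $\mu$ becomes a Radon measure of full support that vanishes on nowhere dense sets, and $L^\infty(X)=L^\infty(Z)=C(Z)$. The $T^\gamma$ become homeomorphisms preserving null sets. For a clopen set $B\subset Z$ and a compact Hausdorff space $M$, we have two further facts:
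\begin{itemize}
\item every continuous map to $M$ from a dense open subset of $B$ extends continuously to $B$;
\item every continuous surjection $M\to B$ has a continuous section (Gleason \cite{gleason}).
\end{itemize}

An abstract measurable map into $M$ induces a unital $*$-homomorphism $C(M)\to C(Z)$. By Gelfand duality, such maps therefore correspond to continuous maps $Z\to M$, which reconciles the two parts of Definition \ref{cond-def}. A dense open subset of $Z$ contains clopen sets of measure arbitrarily close to $1$. So every conditional element is \emph{tight}: outside a set of arbitrarily small measure, it takes values in a compact set. Measurable maps into a Polish group are also tight, so the compact case identifies them, modulo null sets, with its conditional elements.

Now let $\rho$ be a cocycle with values in a locally compact group $G$, with $\rho_\gamma$ defined on the dense open set $Z_\gamma$. In this section and in Section \ref{proof-sec}, the letters $A,B$, with or without decorations, denote non-empty clopen subsets of $Z$.

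\begin{definition}[Return sets]
The \emph{return set} $R(B)$ is the closure in $G$ of
$$\{\rho_\gamma(x):\gamma\in\Gamma,\ x\in Z_\gamma\cap B\cap T^{-\gamma}B\}.$$
We call $\rho$ \emph{locally bounded} if every $A$ contains some $B$ with $R(B)$ compact. We call $\rho$ \emph{locally small} if, for each identity neighbourhood $U$, every $A$ contains some $B$ with $R(B)\subset U$.
\end{definition}

Return sets shrink with $B$. Since $\mu$ has full support, $R(B)$ lies in a closed set $C$ if and only if, for each $\gamma$, we have $\rho_\gamma\in C$ almost everywhere on $B\cap T^{-\gamma}B$.

\begin{lemma}[Matrix coefficients]\label{coeff}
Let $\pi$ be a representation of $G$ such that $\pi\circ\rho$ has a transfer function $u$. Let $f(g)=\langle\pi(g)\eta,\xi\rangle$ with $\|\eta\|,\|\xi\|\le1$. Then
\begin{equation}\label{factor}
f\circ\rho_\gamma=\langle u^{-1}\eta,(u^{-1}\xi)\circ T^\gamma\rangle\qquad(\gamma\in\Gamma).
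\end{equation}
Moreover, for each $\eps>0$, every $A$ contains some $B$ with $|f-f(1)|\le\eps$ on $R(B)$.
\end{lemma}

\begin{proof}
The identity follows from $\pi\circ\rho_\gamma=(u\circ T^\gamma)u^{-1}$. Choose $B\subset A$ inside the domain of $u$, such that the continuous map $u^{-1}\xi$ has oscillation at most $\eps$ on $B$. On $B\cap T^{-\gamma}B$, the right side of \eqref{factor} is then within $\eps$ of $\langle u^{-1}\eta,u^{-1}\xi\rangle=f(1)$.
\end{proof}

\begin{lemma}[From bounded to small]\label{small}
If $\rho$ is locally bounded and $\pi\circ\rho$ is a coboundary for every irreducible $\pi$, then $\rho$ is locally small.
\end{lemma}

\begin{proof}
Given $A$ and an open identity neighbourhood $U$, take $B\subset A$ with $R(B)$ compact. By the Gelfand--Raikov theorem, irreducible representations separate the points of $G$. By compactness there are therefore $\eps>0$ and finitely many functions $f_i=\langle\pi_i(\cdot)\xi_i,\xi_i\rangle$, with $\pi_i$ irreducible and $\|\xi_i\|=1$, such that $\max_i|f_i-1|>\eps$ on $R(B)\setminus U$. Repeated use of Lemma \ref{coeff} gives $B'\subset B$ with $\max_i|f_i-1|\le\eps$ on $R(B')$. Hence $R(B')\subset U$.
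\end{proof}

The next result is an uncountable form of Schmidt's criterion for coboundaries in terms of essential values \cite{schmidt}. The use of a minimal set together with Gleason's theorem follows Ellis \cite{ellis}.

\begin{proposition}[Local criterion]\label{local}
A locally small cocycle is a coboundary.
\end{proposition}

\begin{proof}
We first solve the coboundary equation on a set $B$ with $R(B)$ compact. Each $\rho_\gamma$ extends continuously to all of $B\cap T^{-\gamma}B$. By continuity, \eqref{cocycle} holds at $x$ whenever $x$, $T^{\gamma'}x$ and $T^{\gamma\gamma'}x$ lie in $B$. So
$$(x,g)\sim(T^\gamma x,\rho_\gamma(x)g)\qquad(x\in B\cap T^{-\gamma}B)$$
defines an equivalence relation on $B\times G$. It is given by homeomorphisms between clopen sets, so the closure of a saturated set is saturated.

Consider the compact saturated subsets of $B\times G$ that project onto $B$. One such set is the closure of the saturation of $B\times\{1\}$, which lies in $B\times R(B)$. By Zorn's lemma and compactness there is a minimal one, $M$. Gleason's theorem gives a continuous $F\colon B\to G$ whose graph lies in $M$.

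Let $U$ be a compact identity neighbourhood, and suppose that $B'\subset B$ satisfies
\begin{equation}\label{good}
R(B')\subset U,\qquad F(B')F(B')^{-1}\subset U.
\end{equation}
Restrict $F$ to $B'\cup(B\setminus\Gamma B')$ and saturate its graph. The resulting subset of $M$ projects onto $B$, so by minimality it is dense in $M$. Its points over $B'$ have the form $(x,g)=(T^\gamma y,\rho_\gamma(y)F(y))$ with $y,T^\gamma y\in B'$, and thus satisfy $gF(x)^{-1}\in UU$. As $B'$ is open and $UU$ is closed, the same holds for all points of $M$ over $B'$.

By local smallness and continuity of $F$, the sets $B'$ satisfying \eqref{good} have dense union in $B$. Since $(T^\gamma x,\rho_\gamma(x)F(x))\in M$, we obtain
$$\rho_\gamma(x)F(x)F(T^\gamma x)^{-1}\in UU$$
for a dense set of $x\in B\cap T^{-\gamma}B$, and so for all such $x$. As $U$ was arbitrary, $F\circ T^\gamma=\rho_\gamma F$ on $B\cap T^{-\gamma}B$.

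Extend $F$ to the dense open subset $\bigcup_\gamma T^\gamma(B\cap Z_\gamma)$ of $\Gamma B$ by setting $F(T^\gamma x)\coloneqq\rho_\gamma(x)F(x)$. By \eqref{cocycle} and the equation just proved, any two of these continuous formulas agree on a dense subset of their common open domain, and hence on all of it. By \eqref{cocycle} again, the extension satisfies \eqref{cobound} on a dense open subset of $\Gamma B$, for each $\gamma$.

Finally take a maximal family of sets $B$ with compact return sets and pairwise disjoint saturations $\Gamma B$. The union of these saturations is dense, since otherwise the complement of its closure, which is open and invariant, would contain a further such $B$. Gluing the maps $F$ gives a transfer function.
\end{proof}

\section{A lemma on extreme points}\label{convex-sec}

Let $Q$ be a compact convex set in a Hausdorff locally convex space. A \emph{slice} of $Q$ is a non-empty intersection of $Q$ with an open half-space. We use two facts of Choquet \cite[\S\S 25, 27]{choquet}:
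\begin{itemize}
\item[(C1)] The slices containing an extreme point form a neighbourhood base for it in $Q$.
\item[(C2)] If $E\subset Q$ is non-empty, closed and convex, and $Q\setminus E$ is convex, then $E$ contains an extreme point of $Q$.
\end{itemize}
The second is less familiar, so we recall the reason. Let $z$ be extreme in $E$. Every segment in $Q$ with $z$ in its interior has exactly one endpoint in $E$. If $z$ is not extreme in $Q$, take a maximal such segment $[a,b]$, with $a\in E$. Were $a$ the midpoint of distinct $a_1,a_2\in Q$, the point $z$ would be interior to the non-degenerate triangle $a_1a_2b$. A small circle about $z$ in this triangle would then be partitioned by the closed set $E$ and its reflection in $z$, contradicting connectedness. So $a$ is extreme in $Q$.

The following lemma is in the spirit of Haydon \cite{haydon}. The second half of its proof is the argument of Namioka and Asplund \cite{na}.

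\begin{lemma}[Small neighbourhoods of extreme points]\label{convex}
Let $p$ be a seminorm on the span of $Q$ such that $(\phi,\psi)\mapsto p(\phi-\psi)$ is lower semicontinuous and at most $1$ on $Q\times Q$. Let $0<\eps<1$, and suppose that there do not exist $\cc$ extreme points of $Q$ at pairwise $p$-distance greater than $\eps$. Then every slice $W\ne Q$ contains an extreme point $\phi$ such that $p(\psi-\phi)\le2\eps$ for all $\psi$ in some neighbourhood of $\phi$ in $Q$.
\end{lemma}

\begin{proof}
We claim that in some slice $W'\subset W$, any two extreme points of $Q$ are at distance at most $\eps$. Suppose not. By lower semicontinuity and (C1), every slice inside $W$ then contains the closures of two slices $W_0,W_1$ with $p(\psi_0-\psi_1)>\eps$ for all $\psi_0\in W_0$ and $\psi_1\in W_1$. Iterating gives a binary tree of slices. The intersection along a branch is non-empty, compact and convex. Its complement in $Q$ is an increasing union of convex sets, so by (C2) the intersection contains an extreme point. The $\cc$ branches give a family excluded by hypothesis, and the claim follows.

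By the Krein--Milman theorem, $W'$ contains an extreme point $\phi$. The sets
$$Q_1\coloneqq\{\psi\in Q:p(\psi-\phi)\le\eps\},\qquad Q_2\coloneqq Q\setminus W'$$
are non-empty, compact and convex, and together contain all extreme points. Hence each $\psi\in Q$ equals $(1-t)\psi_1+t\psi_2$ for some $\psi_i\in Q_i$ and $t\in[0,1]$. The points admitting such a representation with $t\ge\eps$ form a compact set. This set omits $\phi$, because $\phi$ is extreme and not in $Q_2$. Every $\psi$ outside it satisfies $p(\psi-\phi)\le(1-t)\eps+t\le2\eps$.
\end{proof}

\section{Proof of the non-abelian Moore--Schmidt theorem}\label{proof-sec}

If $F$ is a transfer function for $\rho$, then $\pi\circ F$ is one for $\pi\circ\rho$. For the converse, assume that $\pi\circ\rho$ is a coboundary for every irreducible $\pi$.

\subsection{The compact case}\label{compact-sec}

Let $G=K$ be compact. By the Peter--Weyl theorem we may regard $K$ as a closed subgroup of $L=\prod_\pi U(H_\pi)$, with one factor for each class of irreducible representations.\footnote{Any family of finite-dimensional representations that separates points would serve equally well.} Let $\Phi_\pi$ be a transfer function for $\pi\circ\rho$. By \cite[Proposition 3.3]{jt} we have $\Cond(L)=\prod_\pi\Cond(U(H_\pi))$. So the $\Phi_\pi$ form an element $\Phi\in\Cond(L)$ with $\Phi\circ T^\gamma=\rho_\gamma\Phi$ for all $\gamma$.

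Take $r$ from Lemma \ref{retract}, and put $F\coloneqq r\circ\Phi\in\Cond(K)$. Since $\Cond(K\times L)=\Cond(K)\times\Cond(L)$ by \cite[Corollary 3.5]{jt}, we may substitute the pair $(\rho_\gamma,\Phi)$ into the identity $r(kl)=k\,r(l)$ between measurable maps. This gives
$$F\circ T^\gamma=r\circ(\rho_\gamma\Phi)=\rho_\gamma F,$$
and proves case (i) of Theorem \ref{main}.

\subsection{The case of small Maharam type}

In case (ii) we may assume that $\mu$ is a probability measure. By Lemma \ref{small} and Proposition \ref{local}, it suffices to prove that $\rho$ is locally bounded.

For a bounded continuous function $f$ on $G$, define
$$\|f\|_\rho\coloneqq\inf\Big\{\int h\,d\mu:\ 0\le h\in L^\infty(X),\quad |f\circ\rho_\gamma|\le h+h\circ T^\gamma\text{ a.e.\ for each }\gamma\Big\}.$$
This is a seminorm, and $\|f\|_\rho\le\frac12\|f\|_\infty$. It is an analogue, along the orbits of $\Gamma$, of the thickness and the associated norm studied by Vershik, Zatitskiy and Petrov \cite{vzp} on product spaces.

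\begin{lemma}[Properties of the seminorm]\label{seminorm}\
\begin{itemize}
\item[(i)] If a uniformly bounded net $f_i$ converges to $f$ uniformly on compact sets, and $\|f_i\|_\rho\le c$ for all $i$, then $\|f\|_\rho\le c$.
\item[(ii)] If $\|f\|_\rho<\delta\mu(A)$, then $A$ contains some $B$ with $|f|\le2\delta$ on $R(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $c'>c$ and choose admissible functions $h_i$ for $f_i$ with $\int h_i\,d\mu\le c'$. Truncating $h_i$ at $\sup_j\|f_j\|_\infty$ keeps it admissible. So, passing to a subnet, we may assume that $h_i\to h$ in the weak* topology of $L^\infty(X)$. Fix $\gamma$. By the Radon--Nikodym theorem, composition with $T^\gamma$ is weak* continuous. By tightness of $\rho_\gamma$, we have $|f_i\circ\rho_\gamma|\to|f\circ\rho_\gamma|$ in $L^1(X)$. Hence $|f\circ\rho_\gamma|\le h+h\circ T^\gamma$, and $\|f\|_\rho\le\int h\,d\mu\le c'$.

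For (ii), take an admissible $h$ with $\int h\,d\mu<\delta\mu(A)$. The set $A\cap\{h\le\delta\}$ has positive measure, and we let $B$ be the clopen set equal to it modulo null sets.
\end{proof}

Let $Q$ be the weak* compact convex set of positive functionals of norm at most $1$ on the reduced $C^*$-algebra $C_r^*(G)$. We use the following standard facts \cite[\S\S 2.5, 3.4, 13.4, 18.3]{dixmier}. Each $\phi\in Q$ is given, on $L^1(G)$, by integration against a function $\phi(g)=\langle\pi(g)\xi,\xi\rangle$ with $\|\xi\|\le1$. If $\phi$ is a non-zero extreme point, one can take $\pi$ irreducible and $\|\xi\|=1$. The compactly supported functions are dense in $Q$, because the convex combinations of the coefficients of the regular representation given by vectors $\xi\in C_c(G)$, $\|\xi\|_2\le1$, are dense.

Fix a non-negative $k\in C_c(G)$ of left Haar integral $1$, and put
$$S\phi(g)\coloneqq\int_G\phi(gs)k(s)\,ds=\int_G\phi(s)k(g^{-1}s)\,ds=\langle\pi(g)\pi(k)\xi,\xi\rangle.$$
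We choose the support of $k$ so close to the identity that
$$W\coloneqq\{\phi\in Q:\operatorname{Re}S\phi(1)>1/2\}$$
is non-empty. Then $W$ is a slice, and $0\notin W$. Define $p(\phi)\coloneqq\|S\phi\|_\rho$ on the span of $Q$. We check the hypotheses of Lemma \ref{convex}.

Clearly $p(\phi-\psi)\le1$ on $Q\times Q$. The translates of $k$ by the elements of a compact set form a compact subset of $L^1(G)$. So if $\phi_i\to\phi$ in $Q$, then $S\phi_i\to S\phi$ uniformly on compact sets. Lemma \ref{seminorm}(i) now gives lower semicontinuity.

For each non-zero extreme point $\phi$, choose an irreducible $\pi$ and a unit vector $\xi$ as above, and a transfer function $u$ for $\pi\circ\rho$. Put $a_\phi\coloneqq u^{-1}\pi(k)\xi$ and $b_\phi\coloneqq u^{-1}\xi$. These maps have pointwise norm at most $1$, and by \eqref{factor},
$$(S\phi)\circ\rho_\gamma=\langle a_\phi,b_\phi\circ T^\gamma\rangle.$$
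By tightness, $a_\phi$ and $b_\phi$ take almost all their values in a separable closed subspace of $H_\pi$. Embedding this subspace isometrically in $\ell^2$, we regard them as elements of $L^1(X;\ell^2)$, a space that does not depend on $\phi$. For two non-zero extreme points $\phi,\psi$ we then have, almost everywhere,
$$|(S\phi-S\psi)\circ\rho_\gamma|\le\|a_\phi-a_\psi\|_{\ell^2}+\|b_\phi-b_\psi\|_{\ell^2}\circ T^\gamma,$$
and consequently
$$p(\phi-\psi)\le\|a_\phi-a_\psi\|_{L^1(X;\ell^2)}+\|b_\phi-b_\psi\|_{L^1(X;\ell^2)}.$$
By the assumption on the Maharam type, $L^1(X;\ell^2)\times L^1(X;\ell^2)$ has a dense subset of cardinality less than $\cc$. So for no $\eps>0$ are there $\cc$ extreme points at pairwise $p$-distance greater than $\eps$.

Now let $A$ be given. By Lemma \ref{convex} and density, there are an extreme point $\phi\in W$ and a compactly supported $\psi\in Q$ with $p(\psi-\phi)<\mu(A)/16$. Lemma \ref{seminorm}(ii) gives $B'\subset A$ with $|S\psi-S\phi|\le1/8$ on $R(B')$. Since $S\phi$ is a coefficient of an irreducible representation, Lemma \ref{coeff} gives $B\subset B'$ with $|S\phi-S\phi(1)|\le1/8$ on $R(B)$. As $\phi\in W$, we conclude that $|S\psi|\ge1/4$ on $R(B)$. But $S\psi$ has compact support, so $R(B)$ is compact. Thus $\rho$ is locally bounded, and Theorem \ref{main} is proved.

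\subsection{Optimality}

We now prove Proposition \ref{sharp}. The example is of a familiar kind; compare Connes' type III factors with non-separable predual all of whose modular automorphisms are inner \cite{connes}.

Let $V$ be a compact identity neighbourhood in $G$. Choose central elements $g_1,g_2,\dots$ with $g_n\notin g_mV$ for $m<n$. This sequence has no cluster point, so it generates a countably infinite central subgroup $\Gamma$ which is not relatively compact. Let $X$ be the Bohr compactification of the discrete group $\Gamma$, with Haar measure. The translation action of $\Gamma$ on $X$ is ergodic. The space $L^2(X)$ has an orthonormal basis indexed by the $\cc$ characters of $\Gamma$, so the Maharam type is $\cc$.

Let $\rho_\gamma$ be the constant map with value $\gamma$. By Schur's lemma, an irreducible representation $\pi$ of $G$ acts on $\Gamma$ by a scalar character. The continuous extension of this character to $X$ is a transfer function for $\pi\circ\rho$. Suppose that $\rho$ had a transfer function $F$. Take a compact $C\subset G$ with $\mu(F\in C)>1/2$. For each $\gamma$, both $F$ and $F\circ T^\gamma=\gamma F$ lie in $C$ on a set of positive measure. Hence $\Gamma\subset CC^{-1}$, a contradiction. \qed

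\begin{remark}
For some non-compact groups the bound on the Maharam type is not needed. If an irreducible representation of $G$ has a coefficient $f$ that vanishes at infinity, with $f(1)\ne0$, then Lemma \ref{coeff} gives local boundedness at once. Theorem \ref{main} then holds over every $\sigma$-finite space. This applies for instance to $\mathrm{SL}_n(\R)$, $n\ge2$. We have not classified the non-abelian groups for which the bound can be dropped.
\end{remark}

\section{Proof of the concrete Moore--Schmidt theorem}\label{concrete-sec}

In Theorem \ref{concrete} it is clear that (i) implies (ii). Let $\Pi$ be a set of representatives for the irreducible representations of $K$.

\subsection{Sufficiency}

We show that (iii) implies (i). Let $\rho$ be a concrete cocycle such that each $\pi\circ\rho$ has a concrete transfer function $\Phi_\pi$. With $r$ as in Section \ref{compact-sec}, the point map $F_0\coloneqq r\circ(\Phi_\pi)_{\pi\in\Pi}$ is measurable, and the argument given there shows that $[F_0]$ is a transfer function for $([\rho_\gamma])_{\gamma}$. Hence the concrete cocycle $\sigma_\gamma\coloneqq(F_0\circ T^\gamma)^{-1}\rho_\gamma F_0$ satisfies $[\sigma_\gamma]=1$, and so
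\begin{equation}\label{weak}
\pi\circ\sigma_\gamma=1\text{ almost everywhere, for each }\pi\in\Pi\text{ and }\gamma\in\Gamma.
\end{equation}
(For abelian $K$ this reduction is in \cite[\S 6]{jt}.) It suffices to find a concrete transfer function $F$ for $\sigma$, as $F_0F$ is then one for $\rho$. After a change on a null set, $\sigma_1=1$ everywhere. If $K$ is metrizable, then $\Pi$ is countable, and by \eqref{weak} we may take $F=1$.

For the other two cases we use the following construction. Suppose that a subgroup $\Lambda$ preserves a set $D\subset X$ and acts freely on it, and that the cocycle equation for $\sigma$, restricted to $\Lambda$, holds at every point of $D$. Choose a point $x_0$ in each $\Lambda$-orbit of $D$, and set
\begin{equation}\label{orbit}
F(T^\gamma x_0)\coloneqq\sigma_\gamma(x_0)\qquad(\gamma\in\Lambda).
\end{equation}
Then $F(T^\gamma x)=\sigma_\gamma(x)F(x)$ for all $x\in D$ and $\gamma\in\Lambda$.

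If $\Gamma$ is countable, we can take $\Lambda=\Gamma$ and $D$ conull, and put $F=1$ off $D$. For each $\pi$, the set where $\pi\circ F\ne1$ lies in $\bigcup_\gamma T^\gamma\{\pi\circ\sigma_\gamma\neq1\}$, which is null. By completeness each $\pi\circ F$ is measurable, and hence so is $F$.

Suppose finally that $|\Gamma|=w(K)=\aleph_1$. Write $\Pi=\{\pi_\beta:\beta<\omega_1\}$. Choose an increasing chain $(\Gamma_\alpha)_{\alpha\le\omega_1}$ of subgroups, continuous at limits, with $\Gamma_0$ trivial, $\Gamma_{\omega_1}=\Gamma$, and $\Gamma_\alpha$ countable for $\alpha<\omega_1$. For $\alpha\le\omega_1$, let $X_\alpha$ be the set of $x$ such that every $y$ in the $\Gamma_\alpha$-orbit of $x$ satisfies:
\begin{itemize}
\item $T^\gamma y\ne y$ for all $\gamma\in\Gamma_\alpha\setminus\{1\}$;
\item $\sigma_{\gamma\gamma'}(y)=\sigma_\gamma(T^{\gamma'}y)\sigma_{\gamma'}(y)$ for all $\gamma,\gamma'\in\Gamma_\alpha$;
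\item $\pi_\beta(\sigma_\gamma(y))=1$ for all $\gamma\in\Gamma_\alpha$ and $\beta<\alpha$.
\end{itemize}
The set $X_\alpha$ is $\Gamma_\alpha$-invariant, and it is conull when $\alpha<\omega_1$. These sets decrease from $X_0=X$. Each condition involves only finitely many group elements and at most one $\beta$, so $X_\lambda=\bigcap_{\alpha<\lambda}X_\alpha$ for all limits $\lambda\le\omega_1$. Therefore $X$ is partitioned into the sets
$$D_\alpha\coloneqq X_\alpha\setminus X_{\alpha+1}\quad(\alpha<\omega_1),\qquad D_{\omega_1}\coloneqq X_{\omega_1}.$$
Each $D_\alpha$ is $\Gamma_\alpha$-invariant, and we define $F$ on it by \eqref{orbit} with $\Lambda=\Gamma_\alpha$.

For $\alpha<\omega_1$, on the conull set $X_\alpha=\bigcup_{\alpha'\ge\alpha}D_{\alpha'}$ we have $\pi_\beta\circ F=1$ for all $\beta<\alpha$, and $F\circ T^\gamma=\sigma_\gamma F$ for all $\gamma\in\Gamma_\alpha$. By completeness the first property makes $F$ measurable. The second makes it a concrete transfer function.

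\subsection{Necessity}

Suppose that (iii) fails. Then $\Gamma$ and $\Pi$ are uncountable, and one of them has cardinality at least $\aleph_2$. We use this through the following form of the Kuratowski--Sierpi\'nski free set principle \cite{kuratowski}.

\begin{lemma}[Free pairs]\label{free}
Let $|I|\ge\aleph_1$ and $|J|\ge\aleph_2$. Given countable sets $J_i\subset J$ for $i\in I$, and countable sets $I_j\subset I$ for $j\in J$, there are $i,j$ with $j\notin J_i$ and $i\notin I_j$.
\end{lemma}

\begin{proof}
Take $I'\subset I$ of size $\aleph_1$, then $j\notin\bigcup_{i\in I'}J_i$, and then $i\in I'\setminus I_j$.
\end{proof}

Let $(Y,\nu)$ be any probability space with an ergodic concrete action of $\Gamma$, such as a Bernoulli shift. We shall build a counterexample to (ii) with the same measure algebra. Put $X\coloneqq Y\times K^\Gamma\times\Gamma$, and define
$$T^\gamma(y,\omega,g)\coloneqq(T^\gamma y,\omega,\gamma g),\qquad\rho_\gamma(y,\omega,g)\coloneqq\omega(\gamma g)\omega(g)^{-1}.$$
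The action is free, and \eqref{cocycle} holds at every point.

A \emph{box} is a set of the form
$$E(Y',\Lambda,N)\coloneqq\{(y,\omega,g):y\in Y',\ \omega\text{ is constant modulo }N\text{ on }\Lambda g\},$$
where $Y'\subset Y$ is measurable and conull, $\Lambda\le\Gamma$ is countable, and $N$ is a closed normal subgroup of $K$ with $K/N$ metrizable. This box projects onto $Y'$, and any countable intersection of boxes contains a box.

Call a subset of $X$ measurable if on some box it agrees with $Y_0\times K^\Gamma\times\Gamma$ for a measurable $Y_0\subset Y$, and give it measure $\nu(Y_0)$. By the two properties just noted, this defines a probability space with the same measure algebra as $Y$. Its null sets are exactly the sets that miss some box, so it is complete. If $\gamma\in\Lambda$, then $T^\gamma E(Y',\Lambda,N)=E(T^\gamma Y',\Lambda,N)$. Since $\Lambda$ can always be enlarged, the action is measurable and measure-preserving. It is ergodic because the action on $Y$ is.

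We have $\pi\circ\rho_\gamma=1$ on the box $E(Y,\langle\gamma\rangle,\ker\pi)$. So $\rho$ is a concrete cocycle, and every $\pi\circ\rho$ is a concrete coboundary.

Suppose that $\rho$ has a concrete transfer function $F$. Each $\pi\circ F$ is invariant modulo null sets, and so is almost everywhere equal to a constant $c_\pi$. The closed sets $\pi^{-1}(c_\pi)$ have the finite intersection property, and hence a common point $c\in K$. Replacing $F$ by $Fc^{-1}$, we obtain boxes such that
\begin{align}
\pi\circ F&=1&&\text{on }E(Y_\pi,\Lambda_\pi,N_\pi),&&\pi\in\Pi,\label{box1}\\
\rho_\gamma&=(F\circ T^\gamma)F^{-1}&&\text{on }E(Y_\gamma,\Lambda_\gamma,N_\gamma),&&\gamma\in\Gamma.\label{box2}
\end{align}
As $K/N_\gamma$ is metrizable, only countably many $\pi\in\Pi$ are trivial on $N_\gamma$. Apply Lemma \ref{free} to $\Gamma$ and $\Pi$, in the appropriate order. It gives $\gamma\in\Gamma$, $\pi\in\Pi$ and $k\in N_\gamma$ with
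$$\gamma\notin\Lambda_\pi,\qquad\pi(k)\ne1.$$
Let $\omega$ equal $k$ on the coset $\Lambda_\pi\gamma$ and $1$ elsewhere. Take $y\in Y_\gamma\cap Y_\pi\cap T^{-\gamma}Y_\pi$, and put $x\coloneqq(y,\omega,1)$. Since $\omega$ is constant on each of $\Lambda_\pi$ and $\Lambda_\pi\gamma$, both $x$ and $T^\gamma x$ lie in the box in \eqref{box1}. Since $\omega$ takes values in $N_\gamma$, the point $x$ also lies in the box in \eqref{box2}. Therefore
$$\pi(k)=\pi(\rho_\gamma(x))=\pi(F(T^\gamma x))\,\pi(F(x))^{-1}=1.$$
This contradiction shows that (ii) fails, and completes the proof of Theorem \ref{concrete}.

\appendix

\section{Concrete counterexamples on standard spaces}\label{examples}

The first two examples show that freeness and completeness are both needed in Theorem \ref{concrete}. The third shows that failure for free ergodic actions also occurs on a complete Lebesgue space. In each, $K$ is a power of $\T$ or $\Z/2\Z$, written additively, and every coordinate of every $\rho_\gamma$ is a Borel function vanishing almost everywhere. A character of $K$ involves only finitely many coordinates, so it maps $\rho$ to a coboundary.

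For the first two examples, let $K=\T^{[0,1]}$, and let $e_t\in K$ have coordinate $1/2$ at $t$ and $0$ elsewhere.

\begin{example}[A non-free action]
Let $\Z$ act trivially on $[0,1]$ with Lebesgue measure, and put $\rho_n(t)\coloneqq ne_t$. Every coboundary vanishes almost everywhere, whereas $\rho_1$ vanishes nowhere. In particular, the positive result for countable $\Gamma$ and tori in \cite[\S 6]{jt} requires a freeness assumption, which is implicit in the definition of the transfer function there.
\end{example}

\begin{example}[An incomplete space]
Give $\T\times[0,1]$ the Borel $\sigma$-algebra and Lebesgue measure. Let $T(y,t)\coloneqq(y+\theta,t)$ with $\theta$ irrational, and put $\rho_n(y,t)\coloneqq ne_t$. Suppose that $\rho_1=F\circ T-F$ almost everywhere. By Fubini's theorem there is a $t$ for which this holds at $(y,t)$ for almost every $y$. Let $f(y)$ be the $t$-th coordinate of $F(y,t)$. Then $f$ is Borel, and $e^{2\pi if}$ is an eigenfunction of the rotation by $\theta$ with eigenvalue $-1$, which is impossible.
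\end{example}

\begin{example}[A free ergodic action on a Lebesgue space]
Let $X=\mathrm{SU}(2)$ with completed Haar measure. Lifting Sierpi\'nski's independent rotations \cite{sierpinski} gives a subgroup $\Gamma$ freely generated by a set $I$ of size $\cc$. Proper closed subgroups of $\mathrm{SU}(2)$ are virtually abelian, so $\Gamma$ is dense, and its action by left translation is free and ergodic.

Let $K=(\Z/2\Z)^{X^I}$. For $s\in I$ and $a\in X^I$, let the $a$-th coordinate of $\rho_s$ be the indicator of the point $a(s)$. As $\Gamma$ is free on $I$, this extends to a cocycle, and each coordinate of each $\rho_\gamma$ has finite support. Suppose that $F$ is measurable and that, for each $s\in I$, we have $\rho_s=F\circ T^s-F$ outside a null set $N_s$. Enumerate the Borel null sets as $(E_s)_{s\in I}$, and choose $a\in X^I$ with
$$a(s)\notin N_s\cup E_s\cup T^{-s}E_s\qquad(s\in I).$$
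By ergodicity, the coordinate $F_a$ is constant outside $E_s$ for some $s$. At $x=a(s)$ we then get $1=F_a(T^sx)-F_a(x)=0$, a contradiction.
\end{example}

\begin{thebibliography}{99}

\bibitem{choquet} G.~Choquet, \emph{Lectures on Analysis, Vol.~II}, Benjamin, 1969.

\bibitem{connes} A.~Connes, Une classification des facteurs de type III, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 6 (1973), 133--252.

\bibitem{dixmier} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{ellis} R.~Ellis, Topological dynamics and ergodic theory, \emph{Ergodic Theory Dynam. Systems} 7 (1987), 25--47.

\bibitem{fremlin} D.~H.~Fremlin, \emph{Measure Theory, Vol.~3: Measure Algebras}, Torres Fremlin, 2002.

\bibitem{gleason} A.~M.~Gleason, Projective topological spaces, \emph{Illinois J. Math.} 2 (1958), 482--489.

\bibitem{gm} S.~Graf and G.~M\"agerl, Baire sections for group homomorphisms, \emph{Proc. Amer. Math. Soc.} 85 (1982), 615--618.

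\bibitem{haydon} R.~Haydon, Some more characterizations of Banach spaces containing $l_1$, \emph{Math. Proc. Cambridge Philos. Soc.} 80 (1976), 269--276.

\bibitem{hr} E.~Hewitt and K.~A.~Ross, \emph{Abstract Harmonic Analysis, Vol.~II}, Springer, 1970.

\bibitem{isw} A.~Ioana, P.~Spaas and M.~Wiersma, Cohomological obstructions to lifting properties for full group $C^*$-algebras, arXiv:2006.01874.

\bibitem{jt} A.~Jamneshan and T.~Tao, An uncountable Moore--Schmidt theorem, arXiv:1911.12033.

\bibitem{jt-mz} A.~Jamneshan and T.~Tao, An uncountable Mackey--Zimmer theorem, arXiv:2010.00574.

\bibitem{jt-found} A.~Jamneshan and T.~Tao, Foundational aspects of uncountable measure theory: Gelfand duality, Riesz representation, canonical models, and canonical disintegration, arXiv:2010.00681.

\bibitem{kehlet} E.~T.~Kehlet, Cross sections for quotient maps of locally compact groups, \emph{Math. Scand.} 55 (1984), 152--160.

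\bibitem{kupka} J.~Kupka, Strong liftings with application to measurable cross sections in locally compact groups, \emph{Israel J. Math.} 44 (1983), 243--261.

\bibitem{kuratowski} K.~Kuratowski, Sur une caract\'erisation des alephs, \emph{Fund. Math.} 38 (1951), 14--17.

\bibitem{ms} C.~C.~Moore and K.~Schmidt, Coboundaries and homomorphisms for non-singular actions and a problem of H.~Helson, \emph{Proc. London Math. Soc.} (3) 40 (1980), 443--475.

\bibitem{na} I.~Namioka and E.~Asplund, A geometric proof of Ryll-Nardzewski's fixed point theorem, \emph{Bull. Amer. Math. Soc.} 73 (1967), 443--445.

\bibitem{schmidt} K.~Schmidt, \emph{Cocycles on Ergodic Transformation Groups}, Macmillan of India, 1977.

\bibitem{sierpinski} W.~Sierpi\'nski, Sur le paradoxe de la sph\`ere, \emph{Fund. Math.} 33 (1945), 235--244.

\bibitem{vzp} A.~M.~Vershik, P.~B.~Zatitskiy and F.~V.~Petrov, Virtual continuity of measurable functions and its applications, arXiv:1410.0898.

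\bibitem{zimmer} R.~J.~Zimmer, Extensions of ergodic group actions, \emph{Illinois J. Math.} 20 (1976), 373--409.

\end{thebibliography}

\end{document}
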